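\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\large\bf THE SMALLEST NON-TRIVIAL TIGHT SETS IN $H(2n,q^2)$, $n\geqslant 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A {\it tight set} with parameter $x$, or an {\it $x$-tight set}, of the
Hermitian polar space $H(2n,q^2)$, $n\geqslant 2$, is a set $T$ of its points such
that the tangent hyperplane at a point $P$ contains
$x(q^{2n-2}-1)/(q^2-1)$ points of $T$ if $P\notin T$, and $q^{2n-2}$ more
if $P\in T$. Then $x$ is an integer and $|T|=x(q^{2n}-1)/(q^2-1)$, see \cite{BKLP}.
Tight sets were introduced by Payne \cite{Payne} for generalized quadrangles
and by Drudge \cite{Drudge} for polar spaces of any rank. Those of the Klein
quadric are the Cameron -- Liebler line classes of $PG(3,q)$.

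The basic examples in $H(2n,q^2)$ are:
\smallskip

-- a union of $x$ pairwise disjoint generators (a {\it trivial} $x$-tight set),
\smallskip

-- a symplectic polar space $W(2n-1,q)$ in a Baer subgeometry of a hyperplane, with $x=q+1$,
\smallskip

-- for odd $q$, a quadric $Q(2n,q)$ in a Baer subgeometry of $PG(2n,q^2)$, also with $x=q+1$.
\smallskip

Small tight sets of $H(2n,q^2)$ were studied by Metsch \cite{Metsch}, by
De Beule and Metsch \cite{DM}, and by Metsch and Werner \cite{MW}. The conjecture
pursued in \cite{DM,MW} says that the smallest non-trivial tight sets have
parameter $q+1$ and that, for sufficiently large $q$, they are embedded polar
spaces over the subfield of order $q$. De Beule and Metsch proved the first
assertion for $H(4,q^2)$ and obtained a weaker bound for $H(6,q^2)$.
For general $n$, the best result that we know of is due to Metsch and
Werner: every tight set with $x\leqslant (q+1)/2$ is trivial.

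Here we prove both assertions. For all $n\geqslant 2$ and all $q$, every tight set with
$x\leqslant q$ is trivial, even if points are allowed to have multiplicities
(Theorem \ref{Small}). For all $n\geqslant 2$ and all $q\geqslant 4$, the three examples
above are the only tight sets with $x=q+1$ (Theorem \ref{Class}).
The second statement fails for $q=2$ and $q=3$.

Our method comes from the classification of Cameron -- Liebler line classes in
$PG(3,4)$ by Gavrilyuk and Mogilnykh \cite{GM}. They record how a class is
distributed over the pencils on a given line, call this the {\it pattern}, and find
the sum of the squares of its entries by counting the edges between the
first and the second neighborhood of the line. The same count later gave the
modular equality of Gavrilyuk and Metsch \cite{GMe}. It depends on knowing how many
members of the class meet two skew lines. The corresponding number in $H(2n,q^2)$ is not
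determined by $x$, but it has a sharp upper bound except for certain pairs of points,
which we analyse separately. We also take patterns with respect to
subspaces of any dimension.

Section 2 contains the counting lemmas. In Section 3 we treat $x\leqslant q$.
Section 4 deals with the exceptional pairs for $x=q+1$ in $H(4,q^2)$, and
in Section 5 we deduce the classification for $x=q+1$ in every rank.

\section{Properties of tight sets}

Let $V$ be a vector space of dimension $2n+1$, $n\geqslant 1$, over the field of order
$s:=q^2$, with a non-degenerate Hermitian form. All dimensions are vector space
dimensions, and $[k]:=(s^k-1)/(s-1)$. A {\it point} is always an isotropic
$1$-subspace. Totally isotropic subspaces are called {\it singular}, and those of dimension
$n$ are the {\it generators}. Two distinct points span either a singular line, with $s+1$ points, or a
{\it hyperbolic} line, with $q+1$ pairwise non-orthogonal points.
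A non-degenerate subspace of dimension $2m$ has $[m](q^{2m-1}+1)$ points, and
one of dimension $2m+1$ has $[m](q^{2m+1}+1)$ points. A non-degenerate $3$-subspace is called a
{\it unital}. No two of its $q^3+1$ points are orthogonal.

Let $w$ be a function from the points to the non-negative integers. For a set or a
subspace $X$, let $w(X)$ be the sum of $w$ over the points of $X$. We call $w$ a
{\it weighted $x$-tight set}, where $x$ is an integer, if
\begin{equation}\label{Def}
w(V)=x[n]\quad\mbox{and}\quad w(P^\perp)=x[n-1]+s^{n-1}w(P)\mbox{ for every point }P.
\end{equation}
Thus a set $T$ is $x$-tight when its characteristic function $\chi_T$ is.
A point is {\it empty} if it has weight $0$, and {\it occupied} otherwise. A subspace is
{\it full} if all its points are occupied.

Weights and quotients are standard tools in this subject, cf.\ \cite{Metsch,DM,MW}.
We include a proof of the facts that we need.

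\begin{lemma}\label{Basic}
Let $w$ be a weighted $x$-tight set and $n\geqslant 2$.

$(1)$ If $U$ is a singular $k$-subspace, then $w(U^\perp)=x[n-k]+s^{n-k}w(U)$.

$(2)$ If $Z$ is an empty point, then the function $w_Z(L):=w(L)$ on the singular lines through $Z$
is a weighted $x$-tight set of $Z^\perp/Z$.

$(3)$ If a subspace $X$ is not full, then $w(X^\perp)\leqslant x[n-1]$.

$(4)$ If a singular line $L$ is not full, then $w(L)\leqslant x$. If equality holds, then every occupied
point orthogonal to an empty point of $L$ lies in $L^\perp$.
\end{lemma}
\begin{proof}
A point is orthogonal to $[k]$ points of $U$ if it lies in $U^\perp$, and to $[k-1]$ otherwise.
Summing (\ref{Def}) over $P\in U$ gives
$$x[k][n-1]+s^{n-1}w(U)=x[k-1][n]+s^{k-1}w(U^\perp).$$
As $[k][n-1]-[k-1][n]=s^{k-1}[n-k]$, we get (1). The cases $k=1,2$ give (2).
If $Z\in X$ is empty, then $X^\perp\subseteq Z^\perp$, and this proves (3).
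Finally, for an empty point $Z\in L$ we have $w(Z^\perp\setminus L^\perp)=s^{n-2}(x-w(L))$ by (1),
and (4) follows.
\end{proof}

For a hyperbolic line $h$, define the {\it excess}
$$y(h):=w(h^\perp)-x[n-1].$$
We call $h$ {\it rich} if $y(h)>0$. A rich line is full by Lemma \ref{Basic}(3).

Let $N(h)$ be the set of points that are orthogonal to no point of $h$.
Write a point $R$ as $\langle u+v\rangle$ with $u\in h$ and $v\in h^\perp$, and call $u$ its
{\it projection} to $h$. The norms of $u$ and $v$ add up to zero. Therefore the following are equivalent:
$R\in N(h)$; the projection of $R$ to $h$ has non-zero norm; $\langle h,R\rangle$ is a unital.

\begin{lemma}\label{Hyp}
For every hyperbolic line $h$,
$$q\,y(h)=s^{n-1}(w(h)-x)+w(N(h)).$$
\end{lemma}
\begin{proof}
A point outside $h^\perp\cup N(h)$ is orthogonal to exactly one point of $h$. So summing
(\ref{Def}) over $P\in h$ gives
$$(q+1)x[n-1]+s^{n-1}w(h)=x[n]-w(N(h))+q\,w(h^\perp).$$
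Now use $[n]=[n-1]+s^{n-1}$.
\end{proof}

Let $U$ be a singular $k$-subspace, $1\leqslant k\leqslant n-1$. The {\it pattern} with respect to $U$
is the family of numbers
$$t_W:=w(W\setminus U),$$
where $W$ runs over the singular $(k+1)$-subspaces containing $U$. The next lemma is the counterpart of the
linear and quadratic conditions on patterns in \cite{GM}.

\begin{lemma}\label{Pattern}
The pattern with respect to $U$ satisfies
\smallskip

$(1)$ $\displaystyle \sum_W t_W=[n-k]\bigl(x+(s-1)w(U)\bigr)$,

$(2)$ $\displaystyle s^{n-1}\sum_{S\in U^\perp\setminus U}w(S)^2+s^{n-k-1}\sum_W t_W\bigl(x[k]-w(U)-t_W\bigr)$
$$=\sum_{R\notin U^\perp}w(R)\,w\bigl(\langle U,R\rangle^\perp\setminus U\bigr),$$

$(3)$ $t_W\leqslant x[k]-w(U)$ whenever $W$ is not full.
\end{lemma}
\begin{proof}
The sets $W\setminus U$ partition the points of $U^\perp\setminus U$, so (1) follows from Lemma \ref{Basic}(1).
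The same lemma gives
$$x[n-1]-w(W^\perp)=s^{n-k-1}\bigl(x[k]-w(U)-t_W\bigr).$$
Together with Lemma \ref{Basic}(3), this proves (3).

For (2), sum $w(S)w(R)$ over the pairs of orthogonal points $S\in U^\perp\setminus U$ and $R\notin U^\perp$.
Grouping by $R$ gives the right-hand side. A point $S\in W\setminus U$ contributes
$w(S)\bigl(w(S^\perp)-w(W^\perp)\bigr)$, so grouping by $S$ gives the left-hand side.
\end{proof}

\section{Non-existence of non-trivial tight sets with $x\leqslant q$}

In this section $q$ is an arbitrary prime power.

\begin{theo}\label{Small}
Let $n\geqslant 2$ and $x\leqslant q$. Every weighted $x$-tight set of $H(2n,q^2)$ is a sum of
the characteristic functions of $x$ generators. In particular, every $x$-tight set is a union of $x$
pairwise disjoint generators.
\end{theo}

We first show that Lemma \ref{Basic}(3) applies to every hyperbolic line.

\begin{lemma}\label{NoFull}
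If $n\geqslant 1$ and $x\leqslant q$, then no hyperbolic line is full.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=1$ the total weight is $x<q+1$. Let $n\geqslant 2$, and suppose that
$h$ is a full hyperbolic line. The number of points of $h\cup h^\perp$ is
$$q+1+[n-1](q^{2n-1}+1)>q+q^3[n-1]=q[n]\geqslant w(V).$$
Hence $h^\perp$ contains an empty point $Z$. The image of $h$ in $Z^\perp/Z$ is a hyperbolic
line that is full for $w_Z$, contrary to the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Small}]
A generator is $1$-tight, so subtracting a full generator from $w$ leaves a weighted
$(x-1)$-tight set. It is therefore enough to find a full generator when $x\geqslant 1$.

Let $U$ be a maximal full singular subspace. Its dimension $k$ is at least $1$. Suppose that $k\leqslant n-1$.
We estimate both sides of Lemma \ref{Pattern}(2), using $w(U)\geqslant [k]$.

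No $W$ is full, so the second sum on the left is non-negative by Lemma \ref{Pattern}(3). Since
$w(S)^2\geqslant w(S)$, Lemma \ref{Pattern}(1) shows that the left-hand side is at least
$$s^{n-1}[n-k]\bigl(x+(s-1)[k]\bigr)\geqslant s^{n-1}[n-k]\,s^k.$$

For $R\notin U^\perp$, the subspace $\langle U,R\rangle$ contains a hyperbolic line, so it is not full
by Lemma \ref{NoFull}. Hence $w(\langle U,R\rangle^\perp)\leqslant x[n-1]$. The total weight outside $U^\perp$
is $s^{n-k}(x[k]-w(U))$. Thus the right-hand side is at most
$$s^{n-k}(x-1)[k]\cdot x[n-1].$$

Comparing the two estimates, and using $s^{k-1}[n-k]\geqslant s^{n-2}$, we obtain
$$x(x-1)\geqslant \frac{s^k}{[k]}\cdot\frac{s^{n-2}}{[n-1]}>(s-1)\cdot\frac{s-1}{s}>q^2-2\geqslant q(q-1).$$
This contradicts $x\leqslant q$. So $U$ is a generator.
\end{proof}

The bound is sharp, by the two examples from the Introduction. They are known, and we check them for completeness.
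A bar denotes the map $a\mapsto a^q$, and a vector or subspace is {\it real} if it is defined over the
field of order $q$. Note that $(q+1)[n-1]=(q^{2n-2}-1)/(q-1)$.

\begin{lemma}\label{Examples}
The polar space $H(2n,q^2)$, $n\geqslant 2$, has a non-trivial $(q+1)$-tight set $W(2n-1,q)$ and, for odd $q$,
a non-trivial $(q+1)$-tight set $Q(2n,q)$.
\end{lemma}
\begin{proof}
On a non-degenerate hyperplane $X$, write the Hermitian form as $\delta A(u,\bar v)$, where $A$ is a real
non-degenerate alternating form and $\bar\delta=-\delta\ne 0$. Let $T$ consist of the real $1$-subspaces of $X$.
The orthogonal projection of a point $P$ to $X$ is non-zero, and it is isotropic only when $P\in X$.
So this projection spans a real subspace exactly when $P\in T$. The real vectors of $X$ orthogonal to $P$
therefore form a subspace of codimension $1$ if $P\in T$, and of codimension $2$ otherwise, as required.

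For odd $q$, write the Hermitian form on $V$ as $B(u,\bar v)$, where $B$ is real and symmetric. Let $T$ be
the set of real points, a quadric $Q(2n,q)$. For $P\in T$, the tangent cone $T\cap P^\perp$ has
$(q^{2n-1}-1)/(q-1)$ points. For a point $P=\langle v\rangle\notin T$, the Gram matrix of $B$ on $v,\bar v$ has the form
${\rm diag}(c,\bar c)$. So the real line $\langle v,\bar v\rangle$ is non-degenerate or singular, and $T\cap P^\perp$
is a $Q(2n-2,q)$, or a cone over $Q(2n-4,q)$ whose vertex is a line. Both have $(q^{2n-2}-1)/(q-1)$ points.

A line contains at most $q+1$ real points, so neither set contains a generator.
\end{proof}

\section{Rich lines for $x=q+1$ in $H(4,q^2)$}

For $x=q+1$ a hyperbolic line can be full, and we have to decide whether it can be rich.
We allow weights, since the result will be applied to quotients.

\begin{theo}\label{RankTwo}
Let $q\geqslant 4$, and let $w$ be a weighted $(q+1)$-tight set of $H(4,q^2)$ that has a rich line. Then
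$w=q\chi_g+\chi_{g^\perp}$ for some hyperbolic line $g$.
\end{theo}

Weighted tight sets of this shape appear in \cite{BDS}. Suppose first that $w(g)>q+1$ for some hyperbolic line $g$.
Then the unital $g^\perp$ is full by Lemma \ref{Basic}(3). For $P\in g$ we get
$$q+1+s\,w(P)=w(P^\perp)\geqslant w(P)+q^3+1,$$
so $w(P)\geqslant q$. Since $w(V)=q(q+1)+q^3+1$, it follows that $w=q\chi_g+\chi_{g^\perp}$.

For the rest of this section we assume that every hyperbolic line has weight at most $q+1$, and that
a rich line exists. Four lemmas will lead to a contradiction.

Let $h$ be a full hyperbolic line. Its points have weight $1$, so $y(h)\geqslant 0$ by Lemma \ref{Hyp}.
For $P\in h$ we have
\begin{equation}\label{Cap}
w(h^\perp)\leqslant w(P^\perp)-1=q^2+q.
\end{equation}
If $R\notin h$ is occupied, then $w(\langle h,R\rangle)>q+1$. By Lemma \ref{Basic}(3),
\begin{equation}\label{Closure}
\langle h,R\rangle^\perp\mbox{ is full for every occupied point }R\notin h.
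\end{equation}
Call two full hyperbolic lines $g,h$ {\it neighbors}, and write $g\sim h$, if they are orthogonal.
By (\ref{Closure}), every occupied point $R\in N(h)$ gives a neighbor $\langle h,R\rangle^\perp$ of $h$.
For a point $P\in h^\perp$, let $\sigma(P,h)$ be the total weight of the points
that lie on a line joining $P$ to a point of $h$, apart from $P$ and the points of $h$.

\begin{lemma}\label{Nb}
Let $h$ be a full hyperbolic line, and $P$ a point of $h^\perp$. Then
\smallskip

$(1)$ $\displaystyle q\,y(h)=\sum_{g\sim h}y(g)$,

$(2)$ $\displaystyle (s-1)w(P)=\sigma(P,h)+\sum_{g\sim h,\ P\in g}y(g)$.

\noindent In particular, the neighbors of a rich line are rich.
\end{lemma}
\begin{proof}
The sets $g^\perp\setminus h$, $g\sim h$, are disjoint subsets of $N(h)$ and contain all its occupied points.
Their weights are the numbers $y(g)$. So (1) follows from Lemma \ref{Hyp}.

The points of $P^\perp$ other than $P$ and those of $h$ have total weight $(s-1)w(P)$. Let $\langle u+v\rangle$ be
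such a point, with $u\in h$ and $0\ne v\in h^\perp$. Then $v\perp P$. If $v$ is isotropic, then $\langle v\rangle=P$, and
the point is counted by $\sigma(P,h)$. Otherwise the point lies in $N(h)$. A point of $g^\perp\setminus h$ is orthogonal to $P$
exactly when $P\in g$. This proves (2).

Finally, if $h$ is rich and $g\sim h$, then $q\,y(g)\geqslant y(h)>0$ by (1).
\end{proof}

The neighbors of a line $b$ lie in the unital $b^\perp$, so any two of them intersect in a $1$-subspace.
We say that they {\it meet} if this subspace is a point, and that they are {\it disjoint} otherwise.

\begin{lemma}\label{Classes}
On the neighbors of a rich line $b$, being equal or disjoint is an equivalence relation. Its classes have at most
three members.
\end{lemma}
\begin{proof}
The {\it pole} of a neighbor $c$ of $b$ is the non-isotropic $1$-subspace $c^\perp\cap b^\perp$.
Let $a$ and $c$ be disjoint neighbors of $b$. We claim that $a$ contains the pole of $c$.

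Put $M:=a\cap c$ and $M':=a\cap M^\perp$. Both are non-isotropic, and $a^\perp\cap c^\perp=b$.
As $a$ is rich, there is an occupied point $R\in a^\perp\setminus b$. Its projection to $c$ is non-zero and orthogonal to $M$,
hence non-isotropic. So $R\in N(c)$, and $d:=\langle c,R\rangle^\perp$ is a neighbor of $c$.
Also $d\ne b$, since $R$ and $b$ lie in the unital $a^\perp$ and so are not orthogonal.

In the same way, every vector of $d\setminus b$ has a non-zero projection to $a$, and this projection lies in $M'$.
Hence each point $S\in d\setminus b$ gives a neighbor $g_S:=\langle a,S\rangle^\perp$ of $a$.

Suppose that $M'\not\subset d$. Then $a\cap d=0$. So the lines $g_S$ are distinct, and they all contain the $1$-subspace
$E:=(a+d)^\perp$. If $d$ has no point in $b$, then there are $q+1$ such lines, and they cover at least $q^2+q+1$ points of $a^\perp$.
If $d$ has a point $S_0$ in $b$, then there are $q$ such lines. None contains $S_0$, because $S_0\not\perp S$.
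Thus $E\ne S_0$, while $E\perp S_0$ and both lie in the unital $a^\perp$. It follows that $E$ is non-isotropic, and
the lines $g_S$ together with $S_0$ cover $q^2+q+1$ points of $a^\perp$. Both cases contradict (\ref{Cap}).

Therefore $M'\subset d\subset c^\perp$, so $M'$ is the pole of $c$, as claimed.
Two distinct neighbors that are disjoint from $c$ now intersect in the pole of $c$, so they are disjoint. The poles of pairwise
disjoint neighbors are pairwise orthogonal in $b^\perp$, so there are at most three of them.
\end{proof}

\begin{lemma}\label{Meet}
Suppose that two distinct neighbors $b,d$ of a full hyperbolic line meet. Then $b^\perp$ contains at most $q+1+(s-1)/2$
occupied points.
\end{lemma}
\begin{proof}
Let $B$ be the common point, and let $m$ be the number of occupied points of $b^\perp$. Every singular line through $B$
contains exactly one point $R$ of $b^\perp$ and exactly one point $R'$ of $d^\perp$. Here $R\notin d$ and
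$R'\in\langle d,R\rangle^\perp$. By (\ref{Closure}), if $R$ is occupied then so is $R'$.
Hence both $y(b)$ and $y(d)$ are at least $m-q-1$. By Lemma \ref{Nb}(2) at $B$, their sum is at most $s-1$.
\end{proof}

Now fix a rich line $b$ of the largest excess, and let ${\cal F}$ be the set of its neighbors.

\begin{lemma}\label{Exact}
We have $\sum_{g\in{\cal F}}y(g)=q(s-1)$. If a point $P$ lies on a member of ${\cal F}$, then
$\sum_{g\in{\cal F},\,P\in g}y(g)=s-1$.
\end{lemma}
\begin{proof}
By Lemma \ref{Nb}(1) and the choice of $b$, we have $|{\cal F}|\geqslant q$. So the number of occupied points of $b^\perp$ is at least
$$(q+1)+q+\dots+2>q+1+(s-1)/2.$$

Let $P$ be a point of $b^\perp$ that is not on some $g\in{\cal F}$. We claim that $\sigma(P,b)=0$. Otherwise there is
an occupied point $S\ne B,P$ on a line $BP$ with $B\in b$. As $B\perp g$, the points $S$ and $P$ have
proportional projections to $g$. Since $P\in N(g)$, we get $S\in N(g)$. The neighbor $\langle g,S\rangle^\perp$ of $g$
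contains $B$, and it differs from $b$ because $S\notin b^\perp$. This contradicts Lemma \ref{Meet}.

Suppose that some point $P_0$ lies on all members of ${\cal F}$. For $g\in{\cal F}$, apply the claim and Lemma \ref{Nb}(2) to another point of $g$.
This gives $y(g)=s-1$ for all $g\in{\cal F}$, which contradicts Lemma \ref{Nb}(2) at $P_0$.

Hence $\sigma(P,b)=0$ for every point $P\in b^\perp$, and the second assertion follows from Lemma \ref{Nb}(2).
Let $B\in b$. Every singular line through $B$ meets $b^\perp$, so all occupied points of $B^\perp$ other than $B$ lie in $b^\perp$.
Thus $w(b^\perp)=q^2+q$ and $y(b)=s-1$. Lemma \ref{Nb}(1) gives the first assertion.
\end{proof}

We finish with a theorem of O'Nan \cite{ONan}: {\it a Hermitian unital does not contain four hyperbolic lines that
meet pairwise in six distinct points}.

\begin{proof}[Proof of Theorem \ref{RankTwo}]
Let $a\in{\cal F}$, and let ${\cal C}$ be its class from Lemma \ref{Classes}. Each member of ${\cal F}\setminus{\cal C}$ passes
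through exactly one point of $a$. By Lemma \ref{Exact},
$$\sum_{g\in{\cal C}}y(g)=q(s-1)-(q+1)\bigl(s-1-y(a)\bigr)=(q+1)y(a)-(s-1).$$
So $y$ is constant on ${\cal C}$, and $(q+1-|{\cal C}|)\,y(a)=q^2-1$. Divisibility excludes $|{\cal C}|=1$, and for $q=4$ it
also excludes $|{\cal C}|=3$. Hence
$$\frac{s-1}{q-1}\leqslant y(a)\leqslant\frac{s-1}{3}\quad\mbox{for all }a\in{\cal F}.$$
By Lemma \ref{Exact}, every point covered by ${\cal F}$ lies on at least $3$ and at most $q-1$ members of ${\cal F}$.

Choose $a,c\in{\cal F}$ that meet in a point $P$. At least $2q$ other members meet $a$ in a point different from $P$, and at most two
of them are disjoint from $c$. Let $e$ be one that meets $c$. Through the $q-1$ points of $a$ that are on neither $c$ nor $e$,
there pass at least $2(q-1)$ members other than $a$. At most two of these are disjoint from $c$, at most two are disjoint from $e$,
and at most $q-3$ contain the point $c\cap e$. As $2(q-1)>q+1$, one of them meets $a$, $c$ and $e$ in three distinct points.
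These four lines contradict O'Nan's theorem.
\end{proof}

\section{Tight sets with $x=q+1$ in $H(2n,q^2)$}

We return to arbitrary rank.

\begin{theo}\label{Class}
Let $n\geqslant 2$ and $q\geqslant 4$. A $(q+1)$-tight set of $H(2n,q^2)$ is one of the following:

$(1)$ a union of $q+1$ pairwise disjoint generators,

$(2)$ the point set of a $W(2n-1,q)$ in a Baer subgeometry of a hyperplane,

$(3)$ for odd $q$, the point set of a $Q(2n,q)$ in a Baer subgeometry of $PG(2n,q^2)$.

\noindent In $(2)$ and $(3)$, two points of the set are collinear in the embedded polar space exactly when they
are collinear in $H(2n,q^2)$.
\end{theo}

In this section $n\geqslant 2$, $q\geqslant 4$ and $x=q+1$. The first lemma carries Theorem \ref{RankTwo} over to higher rank.

\begin{lemma}\label{Unital}
Let $w$ be a weighted $(q+1)$-tight set. If a unital $\pi$ contains a full hyperbolic line and
one more occupied point, then $\pi$ is full.
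\end{lemma}
\begin{proof}
For $n=2$ the line $\pi^\perp$ is rich, so $w=q\chi_g+\chi_{g^\perp}$ by Theorem \ref{RankTwo}. The occupied points of $\pi$
are pairwise non-orthogonal and span $\pi$. Hence they all lie in $g^\perp$, and $\pi=g^\perp$ is full.

Let $n\geqslant 3$, and suppose that $Z\in\pi$ is empty. The singular lines $ZP$, where $P$ is a point of $\pi^\perp$, are distinct.
Their number is
$$[n-1](q^{2n-3}+1)>(q+1)[n-1]=w(Z^\perp).$$
So $w(ZP)=0$ for some such $P$. With respect to $w_P$, the image of $\pi$ in $P^\perp/P$ satisfies the hypothesis of the lemma
and still has an empty point. This is impossible by induction.
\end{proof}

From now on $T$ is a $(q+1)$-tight set and $w=\chi_T$. Let $P\in T$, and let $(t_L)$ be the pattern with respect to $P$.
There are $qs^{n-1}$ points in $T\setminus P^\perp$, and $\sum_L t_L=qx[n-1]$ by Lemma \ref{Pattern}(1).
Subtracting $qs^{n-1}x[n-1]$ from both sides of Lemma \ref{Pattern}(2), we obtain
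\begin{equation}\label{Key}
s^{n-2}\sum_L t_L(q-t_L)=\sum_{R\in T\setminus P^\perp}y(PR).
\end{equation}

\begin{lemma}\label{NoRich}
There are no rich lines.
\end{lemma}
\begin{proof}
A rich line $h$ has weight $q+1$, so $N(h)$ contains a point of $T$ by Lemma \ref{Hyp}. By Lemma \ref{Unital} there is then a full
unital $\pi$. Fix a point $P\in\pi$.

Let $R\in T\setminus P^\perp$. The $2$-subspace $R^\perp\cap\pi$ has $s+1$ subspaces of dimension $1$. At most $q+1$ of them are
isotropic, and only one is orthogonal to $P$. Let $E$ be one of the others. Then $\langle P,E\rangle$ is a full hyperbolic line
and $R\in N(\langle P,E\rangle)$. By Lemma \ref{Unital}, the line $PR$ lies in a full unital $\pi'$.

A point outside $\pi'^\perp$ is orthogonal to at most $q+1$ points of $\pi'$. Summing (\ref{Def}) over the points of $\pi'$ gives
$$(q^3+1)\bigl(x[n-1]+s^{n-1}\bigr)\leqslant (q+1)x[n]+(q^3-q)\,w(\pi'^\perp).$$
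It follows that
$$y(PR)\geqslant w(\pi'^\perp)-x[n-1]\geqslant\frac{q-2}{q-1}\,s^{n-1}>s^{n-2}.$$
So the right-hand side of (\ref{Key}) exceeds $qs^{2n-3}$. But the left-hand side is at most
$s^{n-2}(q-1)\cdot qx[n-1]=qs^{n-2}(s^{n-1}-1)$, a contradiction.
\end{proof}

If $T$ contains a generator, then removing it leaves a $q$-tight set, and $T$ is trivial by Theorem \ref{Small}.
So we assume that $T$ contains no generator.

\begin{lemma}\label{NoLine}
No singular line is full.
\end{lemma}
\begin{proof}
We may assume that $n\geqslant 3$. Let $L_1,L_2$ be distinct full singular lines through a point $P$, and put $X:=L_1+L_2$. Then
$$w(X^\perp)\geqslant w(L_1^\perp)+w(L_2^\perp)-w(P^\perp)=x[n-1]+s^{n-2}(q^2-2q)>x[n-1].$$
So $X$ is full. By Lemma \ref{NoRich} it contains no hyperbolic line, so it is singular. Thus the full singular lines through $P$ fill a
singular subspace. This subspace is not a generator, so there are at most $[n-2]$ such lines.

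Suppose that $L_0$ is a full singular line. Choose $R\in T\setminus L_0^\perp$, and let $R_0$ be the point of $L_0$ orthogonal to $R$.
By the previous paragraph, the line $RR_0$ is not full. By Lemma \ref{Basic}(3), at least $s^{n-1}$ points of $T\cap R^\perp$
lie outside $R_0^\perp$.

Consider the pattern with respect to $R$. Let $L$ be a singular line through $R$ that is not full. Then $t_L\leqslant q$ by Lemma \ref{Basic}(4).
Suppose also that $L\not\subset R_0^\perp$. Then no point of $L_0$ lies in $L^\perp$, while an empty point of $L$ is orthogonal to
some point of $L_0$. So equality fails in Lemma \ref{Basic}(4), and $t_L(q-t_L)\geqslant t_L$. Each full line through $R$ has $t_L=s$. Therefore
$$\sum_L t_L(q-t_L)\geqslant \bigl(s^{n-1}-s[n-2]\bigr)-s(s-q)[n-2]\geqslant s^{n-1}-s(s-1)[n-2]>0.$$
This contradicts (\ref{Key}) and Lemma \ref{NoRich}.
\end{proof}

Let $\Gamma$ be the geometry with point set $T$ whose lines are the sets $T\cap L$, where $L$ is a singular line with at
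least two points in $T$.

\begin{lemma}\label{Polar}
The geometry $\Gamma$ is a non-degenerate polar space of rank $n$ and order $(q,q)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{NoLine} and \ref{Basic}(4), all terms on the left of (\ref{Key}) are non-negative. By Lemma \ref{NoRich}, none on the
right is positive. Hence $t_L\in\{0,q\}$, that is, every line of $\Gamma$ has $q+1$ points. Also, every point of $\Gamma$ is on $x[n-1]$ lines.

By the equality case of Lemma \ref{Basic}(4), a point of $\Gamma$ is collinear with one or with all points of any line of $\Gamma$.
It is non-collinear with exactly $q^{2n-1}$ points. By the theorem of Buekenhout and Shult \cite{BS}, $\Gamma$ is a non-degenerate polar space,
say of rank $r$ and order $(q,t)$. Counting the points non-collinear with a given one, and then all points, gives
$$tq^{2r-2}=q^{2n-1},\qquad (tq^{r-1}+1)(q^r-1)=q^{2n}-1.$$
Hence $q^{2n-r}=q^r$, so $r=n$ and $t=q$.
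\end{proof}

It remains to identify the embedding. Consider a polar space whose points are points of a projective space and span it, and whose
lines are subsets of projective lines. It is {\it weakly embedded} if the span of the points collinear with any given point contains no
further point of the polar space, and two of its lines whose projective lines meet have a common point.
We use the following result of Thas and Van Maldeghem, proved in \cite{TV2} for rank $2$ and in \cite{TV1} for higher rank
(where the polar space is classical by Tits' classification).
\smallskip

\noindent{\it A finite thick non-degenerate polar space with $q+1\geqslant 4$ points on a line, weakly embedded in a finite projective space,
is fully embedded in a subgeometry over the field of order $q$.}
\smallskip

\noindent By Buekenhout and Lef\`evre \cite{BL1,BL2}, a fully embedded finite polar space is a classical one in its natural embedding.

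\begin{proof}[Proof of Theorem \ref{Class}]
The polar space $\Gamma$ is weakly embedded in the span of $T$. The first condition holds because the points collinear with $P$ span a
subspace of $P^\perp$. For the second, suppose that the projective lines $L,L'$ of two lines of $\Gamma$ share an empty point $Z$. By Lemma \ref{Basic}(4),
$T\cap L^\perp=T\cap Z^\perp=T\cap L'^\perp$. In a non-degenerate polar space a line is determined by its perp, so $L=L'$.

Thus $\Gamma$ is a classical polar space of rank $n$ and order $(q,q)$ in a Baer subgeometry of its span. So it is a $W(2n-1,q)$ spanning a hyperplane,
or a $Q(2n,q)$ spanning $V$. In the second case $q$ is odd. Indeed, for even $q$ the nucleus lies in the span of $T\cap P^\perp$ for every $P\in T$,
so it would be orthogonal to all of $V$.
\end{proof}

We end with two remarks.

The hypothesis $q\geqslant 4$ in Theorem \ref{Class} cannot be dropped. We make no claim of novelty for the following examples.
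Take an orthonormal basis $e_1,\dots,e_5$, and put $h_{ij}:=\langle e_i,e_j\rangle$. A point $\langle v\rangle$ is orthogonal to all points of $h_{ij}$
if $v_i=v_j=0$, to one point if $v_i^{q+1}=-v_j^{q+1}\ne 0$, and to none otherwise. From this rule one checks that
$h_{12}\cup h_{23}\cup h_{34}\cup h_{45}\cup h_{51}$ is $3$-tight in $H(4,4)$, and that the union of all ten lines $h_{ij}$ is $4$-tight in $H(4,9)$.
Neither set has three points on a singular line. We do not classify the $(q+1)$-tight sets for $q\in\{2,3\}$.

The characteristic function of a tight set is a rational combination of those of generators. Hence a tight set of a hyperplane section $H(2n-1,q^2)$ is also tight in
$H(2n,q^2)$, with the same parameter. Theorems \ref{Small} and \ref{Class} therefore hold for $H(2n-1,q^2)$ as well, with case (3) omitted.

\end{document}
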